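\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\HH}{\mathbb H}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cok}{cok}

\title{On the Harder-Narasimhan Filtration of a General Cokernel on $\mathbf P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\cE$ be a sheaf of positive rank on $\mathbf P^2$ which is the cokernel of a general matrix of forms of arbitrary positive degrees. We prove that the Harder-Narasimhan filtration of $\cE$ comes from a block triangular form of the matrix, and we compute the blocks by a numerical recursion. This classifies the Hilbert functions of semistable sheaves whose second difference is unimodal, for every rank and slope.
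\end{abstract}

Let $\cE$ be a torsion-free sheaf on the complex projective plane with a resolution
\begin{equation}\label{pres}
0\to P_1=\bigoplus_n\cO(-n)^{b(n)}\xrightarrow{\ \phi\ }P_0=\bigoplus_n\cO(-n)^{a(n)}\to\cE\to0
\end{equation}
in which $\phi$ is general. Walter \cite{W} asked how to compute from $a$ and $b$ the Harder-Narasimhan filtration of $\cE$ for Gieseker-Maruyama stability. His main theorem computes a coarser filtration, the WHN filtration. Its steps are among the subsheaves $\cE_{\le n}$ generated by the $H^0(\cE(n))$, and the slopes occurring in each graded piece lie between two consecutive integers. The theorem does not decide whether the pieces are semistable. That question was left to a sequel which, to our knowledge, has not appeared.

Here we compute the Harder-Narasimhan filtration itself whenever all the entries of $\phi$ have positive degree. There is no condition on the rank, the slope or the multiplicities.

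The answer is stated in the following terms. A \emph{type} is a function $c:\mathbf Z\to\mathbf Z$ of finite support. We think of it as $a-b$, where $a=c_+$ and $b=(-c)_+$, and $x_+=\max(x,0)$. We call $n$ a \emph{generator degree} if $c(n)>0$ and a \emph{relation degree} if $c(n)<0$. Let $\delta_n$ be the type of $\cO(-n)$. Put
\[
r_c(n)=\sum_{j\le n}c(j),\qquad h_c(n)=\sum_{j\le n}r_c(j),\qquad H_c(n)=\sum_{j\le n}h_c(j),
\]
so that $H_c$ is the Hilbert function of $\cE$, and put
\[
\langle c,c'\rangle=\sum_n c(n)H_{c'}(n)=\sum_{j\le n}c(n)c'(j)\binom{n-j+2}2 .
\]
The rank, degree, slope $\mu(c)$ and reduced Hilbert polynomial $p_c$ are those of the class $\sum c(n)[\cO(-n)]$.

We call $c$ \emph{unimodal} if every generator degree is smaller than every relation degree. This means that the entries of $\phi$ have positive degree, or that $r_c$ first rises and then falls. A \emph{part} of $c$ is a type $c'$ with $c'(n)$ between $0$ and $c(n)$ for all $n$. An \emph{orthogonal decomposition} of $c$ is a sequence $c_1,\dots,c_s$ of parts of positive rank such that
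\[
c=c_1+\dots+c_s,\qquad p_{c_1}>\dots>p_{c_s},\qquad \langle c_i,c_j\rangle=0\ \text{ for } i<j .
\]
Polynomials are ordered by their values at $n\gg0$. Finally, by recursion on the rank, a unimodal type of positive rank is \emph{admissible} if it has no orthogonal decomposition into $s\ge2$ admissible types. A type has finitely many parts, so this is a finite computation with integers.

\begin{theorem}\label{main}
Let $c$ be a unimodal type of positive rank, and let $\cE$ be the cokernel of a general matrix $\phi$ of type $c$.

(i) There is exactly one orthogonal decomposition $c=c_1+\dots+c_s$ into admissible types.

(ii) In suitable bases $\phi$ is block triangular with diagonal blocks of types $c_1,\dots,c_s$, and the induced filtration of $\cE$ is its Harder-Narasimhan filtration. Thus the $i$-th graded piece has the minimal resolution
\[
0\to\bigoplus_n\cO(-n)^{(-c_i(n))_+}\to\bigoplus_n\cO(-n)^{c_i(n)_+}\to\mathrm{gr}_i(\cE)\to0 .
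\]

(iii) A semistable sheaf with Hilbert function $H_c$ exists if and only if $c$ is admissible.

(iv) For $k\ge1$ the decomposition of $kc$ is $kc_1+\dots+kc_s$. In particular $kH_c$ is the Hilbert function of a semistable sheaf if and only if $H_c$ is.
\end{theorem}

For example, the recursion shows that the general cokernel of $\cO(-3)\oplus\cO(-4)\to\cO^{a}$, $a\ge3$, is semistable exactly when $a\le22$. For $a=23,24,25$ its graded pieces have types $10\delta_0-\delta_3$ and $(a-10)\delta_0-\delta_4$. Here every $\cE_{\le n}$ is $0$ or $\cE$, so the WHN filtration is trivial.

For arbitrary $a$ and $b$, the graded pieces of the WHN filtration are general of their types \cite{W}. So the theorem completes Walter's computation whenever each of these pieces is unimodal. We have not been able to remove this hypothesis. Its essential use is in Section 3, where we bound the number of relations.

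Several cases were known. For the Hilbert functions of general members of moduli spaces, the existence problem is the one solved by Dr\'ezet and Le Potier \cite{DL}. For such sheaves, Leal, Lozano Huerta and Ryan \cite{LLR} found the Bridgeland destabilizing object inside the minimal resolution. Bohnhorst and Spindler \cite{BS} treated bundles of rank two, and Zhang \cite{Z} showed that in higher rank semistability depends on more than the Betti numbers. Matrices of linear forms, and some matrices of forms of one degree, are treated in \cite{Br,CHS}. Syzygy bundles of forms of one degree are treated in \cite{Co,CMM}.

The orthogonality of the graded pieces of a general sheaf goes back to \cite{DL}. The shape of our recursion is that of Schofield \cite{S} for quivers and of Coskun and Huizenga \cite{CH} for Hirzebruch surfaces. Semistability of a matrix with respect to its blocks was introduced by Dr\'ezet and Trautmann \cite{DT}, and Maican \cite{M} compared it with semistability of torsion cokernels.

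The difficulty is that a quotient $\cG$ of $\cE$ may have sections which do not lift to $\cE$, so that it need not come from a block. In Section 1 we count parameters for such a quotient, and the missing sections appear as an error term. In Section 2 we deform the notion of stability until the matrix breaks into smaller blocks. By induction this shows that a destabilizing quotient receives at least its share of the sections of $\cE$. In Section 3 we show that the two estimates are incompatible if $\cE$ has few relations, and we reduce to that case by elementary modifications at collinear points.

\section{Blocks of a Generic Matrix}

\begin{para}\label{basic}\textsl{Generic matrices.}
Let $S$ be the homogeneous coordinate ring, and write $\Gamma\cF=\bigoplus_nH^0(\cF(n))$. If $\cF$ is torsion-free, then $\Gamma\cF$ has projective dimension at most one. Its Hilbert function is $H_f$ for a unique $f$, the \emph{type} of $\cF$. For a graded module $N$ with Hilbert function $H_g$ we have
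\begin{equation}\label{euler}
\langle f,g\rangle=\dim\Hom_S(\Gamma\cF,N)-\dim\Ext^1_S(\Gamma\cF,N),
\end{equation}
both groups being taken in degree zero. The functor $\Ext^1_S(\Gamma\cF,-)$ is right exact. The \emph{slopes} of a sheaf are those of the Harder-Narasimhan factors of its torsion-free part, and $\mu_{\min}$ is the least of them.

The \emph{size} of a type is $|c|=\sum|c(n)|$. A matrix $\phi:P_1\to P_0$ of type $c$ is \emph{generic} if its coefficients are algebraically independent over $\mathbf Q$. All loci of matrices below are constructible and defined over $\overline{\mathbf Q}$, so they contain a generic matrix if and only if they contain a dense open set. We write $\cE_c$ for the complex given by a generic matrix, placed in degrees $-1$ and $0$.

A \emph{block} of $\phi$ is a pair of direct summands $P_i'\subset P_i$ with $\phi(P'_1)\subset P'_0$. Its type is a part $c'$ of $c$. We write $c'\into c$ if $\cE_c$ has a block of type $c'$. The following facts hold for unimodal $c$.

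(a) If $\rk c>0$, then $\cE_c$ is a torsion-free sheaf of type $c$, since by Bertini $\phi$ drops rank in codimension at least two. If $\rk c\le0$, then $\phi$ is surjective at a general point.

(b) If $\cF$ is torsion-free of type $c$, then $\mu_{\min}(\cE_c)\ge\mu_{\min}(\cF)$, and $\cE_c$ is semistable if $\cF$ is. To see this, deform the resolution of $\cF$ to a general one, cancel the constant entries, and use openness of these conditions.

(c) If $c'\into c$, there is a termwise split exact sequence $0\to\cE_{c'}\to\cE_c\to\cE_{c-c'}\to0$ with generic ends. Indeed, let $T$ be the space of matrices preserving fixed summands of type $c'$. Then
\begin{equation}\label{action}
\Aut P_1\times\Aut P_0\times T\to\Hom(P_1,P_0)
\end{equation}
is dominant, so a generic point lifts to a generic point. Consequently $c''\into c'$ implies $c''\into c$, and $c''\into c-c'$ implies $c'+c''\into c$.

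(d) Since $H^1(\cO(n))=0$ for all $n$, morphisms in $D^b(\mathbf P^2)$ between complexes of sums of line bundles in degrees $-1,0$ are homotopy classes of chain maps.
\end{para}

\begin{lemma}\label{ext}
Let a unimodal type $c$ be the sum of parts $c'$ and $c''$ of positive rank. Then $c'\into c$ if and only if $\Ext^1_S(\Gamma\cE_{c'},\Gamma\cE_{c''})=0$ for independent generic matrices.
\end{lemma}

\begin{proof}
The cokernel of the differential of (\ref{action}) at $(1,1,\phi)$ is the cokernel of
\[
\Hom(P'_0,P''_0)\oplus\Hom(P'_1,P''_1)\to\Hom(P'_1,P''_0),
\]
which is this Ext group. Now use generic smoothness.
\end{proof}

\begin{lemma}\label{numfilt}
Let $c$ be unimodal of positive rank. Every nonzero $c'\into c$ has positive rank. Moreover $\cE_c$ has a filtration by blocks with graded pieces $\cE_{c_1},\dots,\cE_{c_s}$ of positive rank, such that $p_{c_1}>\dots>p_{c_s}$ and $p_{c'}\le p_{c_i}$ whenever $0\ne c'\into c_i$.
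\end{lemma}

\begin{proof}
A block of $\phi$ is injective. If it were square and nonzero, $\phi$ would drop rank along a curve. This proves the first claim.

Choose $0\neq c_1\into c$ with $p_{c_1}$ maximal, and of maximal size subject to this. Suppose $c''=c-c_1\ne0$, and put $w(n)=n+\mu(c_1)$. For a generator degree $n$ we have $\delta_n\into c$, so $w(n)\ge0$. Also $\sum c''(n)w(n)=\sum c(n)w(n)\ge0$. As $w$ is larger at each relation degree than at each generator degree, $c''$ must have more generators than relations. Any nonzero $c'\into c''$ has $p_{c'}<p_{c_1}$, because $c_1+c'\into c$. We conclude by induction on the size.
\end{proof}

Our task is to show that these $\cE_{c_i}$ are semistable. For a torsion-free quotient $\cG$ of $\cE_c$, we measure the failure of sections to lift by
\[
q(n)=\dim\cok\bigl(H^0(\cE_c(n))\to H^0(\cG(n))\bigr),\qquad \kappa(n)=(q(n)-q(n-1))_+ .
\]
Let $B_c=\sum b(n)$ be the number of relations of $c$.

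\begin{lemma}\label{count}
Let $c$ be unimodal of positive rank, and let $\cG$ be a torsion-free quotient of $\cE_c$ of type $g$. Then
\[
\langle c,g\rangle\ge\langle g,g\rangle-B_c\sum_n\kappa(n).
\]
\end{lemma}

\begin{proof}
Let $R_1\to R_0$ be the minimal resolution of $\cG$. Let $Y$ be the variety of triples $(\gamma,u,\phi)$ of the following kind. The map $\gamma:R_1\to R_0$ is injective. The map $u:P_0\to\cok\gamma$ is surjective and has corank $q(n)$ on sections in each relation degree $n$. The matrix $\phi$ satisfies $u\phi=0$. Choosing them in this order, we get
\[
\dim Y\le\dim\Hom(R_1,R_0)+\sum a(n)H_g(n)+\dim\Hom(P_1,P_0)-\sum b(n)\bigl(H_g(n)-q(n)\bigr).
\]
The projection $Y\to\Hom(P_1,P_0)$ is dominant, since its image contains a generic matrix. The connected group $\Aut R_1\times\Aut R_0$ acts on its fibres. An element fixing $(\gamma,u)$ induces the identity on $\cok\gamma$, so it is $(1+s\gamma,1+\gamma s)$ for some $s:R_0\to R_1$. Hence the orbits have dimension at least
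\[
\dim\Hom(R_0,R_0)+\dim\Hom(R_1,R_1)-\dim\Hom(R_0,R_1)=\langle g,g\rangle+\dim\Hom(R_1,R_0).
\]
Thus $\langle c,g\rangle+\sum b(n)q(n)\ge\langle g,g\rangle$. Finally each $q(n)$ is at most $\sum\kappa(j)$.
\end{proof}

\section{Weights and Walls}

\begin{para}\textsl{Weights.}
In this section $c$ is a nonzero unimodal type. Fix a real number $m$ and one of the two functions
\[
\psi(n)=(n-m)^2\quad\text{(the quadratic case)},\qquad \psi(n)=(m-n)_+\quad\text{(the broken case)}.
\]
A \emph{weight} is a concave function
\[
w(n)=1+x(n-m)-z\psi(n),\qquad x\in\mathbf R,\ z\ge0 .
\]
We put $w(c)=\sum c(n)w(n)$, and likewise for $\psi$. With $d=\deg+m\rk$ we have $w(c)=\rk c-x\,d(c)-z\psi(c)$. We say that $c$ is \emph{$w$-semistable} if

(W1) $w(c)=0$, and $w(c')\ge0$ for all $c'\into c$;

(W2) $w$ vanishes at no generator degree $>m$ and at no relation degree $<m$.

\noindent It is \emph{$w$-stable} if moreover $w(c')>0$ for all $c'\into c$ other than $0$ and $c$.

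A single generator is a block, and so is the complement of a single relation. Hence (W1) implies $w\ge0$ on the support of $c$. Call $c$ \emph{mixed} if it has both generators and relations. For mixed $c$, (W2) follows from (W1) by concavity and unimodality. A stable type of size at least two has $w>0$ on its support, so it is mixed.

If $c$ is semistable but not stable, \ref{basic}(c) gives a sequence
\begin{equation}\label{split}
0\to\cE_{c'}\to\cE_c\to\cE_{c''}\to0
\end{equation}
with $c'$ and $c''$ both $w$-semistable and of smaller size.

A type of positive rank and slope $\mu$ is \emph{slope-(semi)stable} if it is (semi)stable for the affine weight $(n+\mu)/(m+\mu)$, where $m>-\mu$. The choice of $m$ does not matter. Slope-semistability just says that $\mu(c')\le\mu$ for all nonzero $c'\into c$.
\end{para}

\begin{lemma}\label{segment}
Suppose $c$ is $w$-stable and its support contains degrees $n<m<n'$. Then $w$ lies on a segment $[w^0,w^1]$ of weights for which $c$ is semistable, along which $z$ is nondecreasing, and such that $c$ is not $w^1$-stable. Either $c$ is not $w^0$-stable or $w^0$ is affine.
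\end{lemma}

\begin{proof}
In the $(x,z)$-plane take a line through $w$ on which the weight of $c$ vanishes. Since $c$ is mixed, the weights on this line for which $c$ is semistable are cut out by finitely many linear inequalities. They form a bounded set, because $(n'-m)w(n)+(m-n)w(n')\ge0$ bounds $z$, and then $w(n),w(n')\ge0$ bound $x$. An end of this segment can be stable only if the line leaves the half-plane $z\ge0$ there.
\end{proof}

\begin{para}\textsl{The induction hypothesis.}
We will prove the following statement for all $\ell\ge0$.

\medskip
$(\mathrm S_\ell)$\quad If $c$ is slope-semistable and $|c|\le\ell$, then $\cE_c$ is $\mu$-semistable.
\medskip

\noindent From here through Lemma \ref{few} we fix $\ell$ and assume $(\mathrm S_\ell)$. A $w$-semistable type is \emph{accessible} if $|c|\le\ell$, or if $|c|=\ell+1$ and $c$ is not $w$-stable.

The types in (\ref{split}) may have negative rank, so we work in the usual tilted abelian category $\cA\subset D^b(\mathbf P^2)$; see \cite{ABCH}. Its objects are the complexes with cohomology in degrees $-1$ and $0$ such that $\cH^{-1}$ is torsion-free with slopes $\le-m$, and $\cH^0$ has slopes $>-m$. An affine or quadratic weight extends to a linear function of the Chern character by $w(\cO(-n))=w(n)$.
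\end{para}

\begin{lemma}\label{affine}
Let $w$ be affine and let $c$ be $w$-semistable. Then $x$ and $\rk c$ have the same sign. If $|c|\le\ell$, then $\cE_c\in\cA$, and $w(\cF)\ge0$ for every subobject $\cF$ of $\cE_c$.
\end{lemma}

\begin{proof}
If $c$ is not mixed, it is a multiple of some $\delta_n$ with $w(n)=0$, and the sign is given by (W2). If $c$ is mixed, choose $y$ strictly between the generator degrees and the relation degrees. Then $w(y)>0$ and $w(y)\rk c=x\sum c(n)(y-n)$. The last sum is positive.

Suppose $\rk c>0$. Then $w(n)=x(n+\mu)$ with $\mu=\mu(c)>-m$, and $\cE_c$ is $\mu$-semistable by $(\mathrm S_\ell)$. So $\cE_c\in\cA$. A subobject is an extension of a subsheaf of $\cE_c$ by a torsion-free sheaf with slopes $\le-m$. The weight of each is nonnegative.

If $\rk c=0$, then $\cE_c$ is a torsion sheaf. A subobject is a sheaf $\cF$, and $w(\cF)=\rk\cF\ge0$.

Suppose $\rk c<0$, so that $x<0$ and $\mu(c)<-m$. The transposed matrix is generic of the unimodal type $n\mapsto-c(-n)$. This type is slope-semistable, since transposition exchanges blocks with their quotients. By $(\mathrm S_\ell)$ its cokernel $\cT$ is $\mu$-semistable. So $\cH^{-1}(\cE_c)=\cT^*$ is $\mu$-semistable of slope $\mu(c)$, and $\cH^0(\cE_c)$ has finite length. Hence $\cE_c\in\cA$. For a subobject $\cF$ we have $w(\cH^{-1}\cF)\le0$ because $\cH^{-1}\cF\subset\cT^*$, and $w(\cH^0\cF)\ge0$ because $x<0$.
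\end{proof}

\begin{lemma}\label{quadratic}
Let $w$ be quadratic with $z>0$. Let $c$ be accessible, with generator degrees $<m$ and relation degrees $>m$. Then $\cE_c\in\cA$, and every subobject $\cF$ has $w(\cF)\ge0$, with equality only if $\cF$ is a block.
\end{lemma}

\begin{proof}
We use induction on $|c|$, treating the types which are not stable first. For these we use (\ref{split}). Let $\cF'=\cF\cap\cE_{c'}$, and let $\cF''$ be the image of $\cF$ in $\cE_{c''}$. Then $w(\cF)=w(\cF')+w(\cF'')\ge0$. In case of equality $\cF'$ and $\cF''$ are blocks. Let $\widetilde\cE$ be the block of $\cE_c$ which is the preimage of $\cF''$. Then $\cF/\cF'$ defines a section of $\widetilde\cE/\cF'\to\cF''$, which is a chain map by \ref{basic}(d). Its composite with the projection is homotopic to the identity of the minimal complex $\cF''$, so is an automorphism. Thus the section is termwise split, and $\cF$ is a block.

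Next let $|c|=1$. The claim is the well-known Bridgeland stability of line bundles, whose proof we recall. A $\mu$-semistable sheaf $\cT$ of slope $-y$ has $w(\cT)=(w(y)+2z\Delta)\rk\cT$, where $\Delta=\mu^2/2-\mathrm{ch}_2/\rk\ge0$ by Bogomolov's inequality. A nonzero subobject $\cF$ of $\cO(-n)$ is torsion-free with slopes in $(-m,-n]$, so $w(\cF)\ge0$. Equality forces slope $-n$ and $\Delta=0$, whence $\cF=\cO(-n)$. A nonzero quotient $\cO(-n)[1]/\cF$ is $\cT[1]$, where $\cT$ is a torsion-free extension of $\cH^0\cF$ by $\cO(-n)$ with slopes in $[-n,-m]$. So $w(\cF)=w(\cT)\ge0$. Equality forces $\cH^0\cF$ to have finite length, whence $\cF=0$.

Finally let $c$ be stable with $2\le|c|\le\ell$, and apply Lemma \ref{segment}. The inequality holds at $w^0$ and $w^1$, by the first case or by Lemma \ref{affine}. Hence it holds at $w$. As $w$ is interior to the segment, $w(\cF)=0$ implies $w^1(\cF)=0$, and then $\cF$ is a block by the first case.
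\end{proof}

\begin{para}\textsl{Test sheaves.}
Now let $m$ be an integer and consider broken weights. These do not factor through the Chern character. To extend them to subobjects we equip $\cE_c$ with a space of sections, as in the theory of coherent systems.

A \emph{test sheaf} is a nonzero vector bundle $\cV$ on a smooth plane curve $C$ with $H^0(\cV)=H^1(\cV)=0$. By Beilinson's theorem it has a resolution
\[
0\to\cO(-2)^k\xrightarrow{\ L\ }\cO(-1)^k\to\cV\to0 .
\]
Put $\HH(\cF)=H^0(\cF\otimes^{\mathbf L}\cV(m))$. Then $\dim\HH(\cO(-n))=k\psi(n)$. We say that $\cV$ is \emph{adapted} to $\cF\in\cA$ if $\cF\otimes^{\mathbf L}\cV(m)$ has no other cohomology. In that case $\dim\HH(\cF)=k\,d(\cF)$, and $\HH$ is exact on short exact sequences of such objects.

\emph{Any finite set of objects of $\cA$ has an adapted test sheaf.} Take $C$ general of large degree. By the Mehta-Ramanathan theorem \cite[\S7.2]{HL}, the finitely many $\mu$-semistable sheaves involved remain semistable on $C$. So each $\cH^{-1}(\cF)(m)|_C$ is a bundle with slopes $\le0$, and each $\cH^0(\cF)(m)|_C$ has slopes $>0$.

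A bundle with slopes $\le0$ is contained in a semistable bundle of degree $0$ and the same rank. Indeed, while the degree is negative, we can enlarge it at a point in a direction outside its maximal subbundle of degree $0$. Dually, a sheaf with positive slopes contains a semistable bundle of degree $0$ and the same rank. Let $\mathcal B$ be the sum of $\cO_C$ and all these bundles of degree $0$. Faltings' theorem \cite{F} says that for a semistable bundle $\mathcal B$ on a curve there is a bundle $\cV\neq0$ with $H^*(\mathcal B\otimes\cV)=0$. This $\cV$ is adapted.

Suppose $\cV$ is adapted to $\cE_c\in\cA$. Then $\HH(P_1)\to\HH(P_0)$ is injective, so the image $V$ of $\HH(P_0)$ in $\HH(\cE_c)$ has dimension $k\psi(c)$. If $\cV$ is also adapted to a subobject $\cF$ and its quotient, we put
\[
\psi(\cF)=\tfrac1k\dim\bigl(V\cap\HH(\cF)\bigr),\qquad w(\cF)=\rk\cF-x\,d(\cF)-z\psi(\cF).
\]
\end{para}

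\begin{lemma}\label{broken}
Let $w$ be a broken weight and let $c$ be accessible. Then $\cE_c\in\cA$. For each subobject $\cF$ there is a finite set of objects of $\cA$ such that $w(\cF)\ge0$ for every test sheaf adapted to this set.
\end{lemma}

\begin{proof}
We use the same induction as before. Each step involves finitely many objects, and we add them to the set.

If $c$ is not stable, use (\ref{split}), with $\cF'$ and $\cF''$ as before. Let $V'$ and $V''$ be the spaces attached to $\cE_{c'}$ and $\cE_{c''}$. Then $V$ surjects onto $V''$. The kernel contains $V'$, and equals it by dimension. So $V\cap\HH(\cF)$ maps to $V''\cap\HH(\cF'')$ with kernel $V'\cap\HH(\cF')$. Thus $\psi(\cF)\le\psi(\cF')+\psi(\cF'')$, and $w(\cF)\ge w(\cF')+w(\cF'')\ge0$.

Suppose $c$ is stable and supported on one of the half-lines $n\le m$ or $n\ge m$. Then $c$ is stable for the affine weight $w'$ which agrees with $w$ on that half-line, so Lemma \ref{affine} applies to $w'$. By dimension $V$ is $\HH(\cE_c)$ or $0$ respectively. Therefore $w(\cF)=w'(\cF)\ge0$.

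In the remaining case Lemma \ref{segment} applies. The inequality holds at both ends of the segment, hence at $w$.
\end{proof}

We can now say something about a slope-stable type of size $\ell+1$ before we know that its sheaf is semistable.

\begin{lemma}\label{share}
Let $c$ be slope-stable of size $\ell+1\ge2$, rank $\rho$ and slope $\lambda$.

(i) Every nonzero endomorphism of $\cE_c$ is invertible.

(ii) Let $0\to\cF\to\cE_c\to\cG\to0$ be an exact sequence of torsion-free sheaves with slopes $\ge0$. Suppose $\cG$ has type $g$, rank $\rho_g$ and slope $\nu<\lambda$. Then for all $n\ge0$
\begin{equation}\label{LP}
\frac{h_g(n)-\kappa(n)}{\rho_g(n+1+\nu)}\ \ge\ \frac{h_c(n)}{\rho(n+1+\lambda)} .
\end{equation}
\end{lemma}

\begin{proof}
For $m>-\lambda$ let $w(n)=(n+\lambda)/(m+\lambda)$. This is the only affine weight vanishing on $c$. So whenever Lemma \ref{segment} applies, the weight $w^1$ has $z>0$, and $c$ is accessible for it.

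(i) Take $m$ between the generator degrees and the relation degrees, and use quadratic weights. The kernel and image in $\cA$ of an endomorphism are subobjects whose classes add up to that of $\cE_c$. By Lemma \ref{quadratic} both have $w^1=0$, so both are blocks. Their $w$-weights also add up to $0$. As $c$ is $w$-stable, one of them is $0$ and the other is $\cE_c$.

(ii) Take $m=n+1$ and use broken weights. The given sequence is exact in $\cA$. Let $k\eta$ be the dimension of the image of $V$ in $\HH(\cG)$. Since $\psi(c)=h_c(n)$, we have $\eta=h_c(n)-\psi(\cF)$. We claim that for a suitable test sheaf
\[
\eta/d(\cG)\ge h_c(n)/d(\cE_c).
\]
If $c$ is supported on one side of $m$, then $V$ is $0$ or $\HH(\cE_c)$, and equality holds. Otherwise let $w^1$ have parameters $(x,z)$. Lemma \ref{broken} and $w^1(c)=0$ give $\rho_g-x\,d(\cG)-z\eta\le0$. Hence
\[
\frac{z\eta}{d(\cG)}\ge\frac1{m+\nu}-x>\frac1{m+\lambda}-x=\frac{z\,h_c(n)}{d(\cE_c)} ,
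\]
which proves the claim.

Let $N=\Gamma\cG$, and let $M\subset N$ be the image of $\Gamma\cE_c$. The space $\HH(P_0)$ is a quotient of $H^0(P_0(n))^k$. So $k\eta$ is the dimension of the image of $M_n^{\oplus k}$ in $N_n^{\oplus k}/LN_{n-1}^{\oplus k}$. Since $N$ is torsion-free, $L$ is injective on $N^{\oplus k}$. Therefore $\eta$ is at most both $\dim N_n-\dim N_{n-1}$ and $\dim M_n-\dim M_{n-1}$. The smaller of these is $h_g(n)-\kappa(n)$.
\end{proof}

\section{Semistability of the Diagonal Blocks}

\begin{para}\textsl{Normalized types.}
For a type $f$ of rank $\rho_f$ and degree $\beta_f$ put
\[
e_f(n)=(n+1)\rho_f+\beta_f-h_f(n)=-\sum_jf(j)(j-n-1)_+ .
\]
Then $e_f(n-1)-e_f(n)=r_f(n)-\rho_f$, and $e_f(n)=0$ for $n\gg0$. Suppose $f$ and $g$ are supported in degrees $\ge0$. Then $e_f(-2)=\beta_f-\rho_f$ and $e_f(-1)=\beta_f$. From $H_g(j)=\sum_nr_g(n+2)(j-n-1)_+$ we get
\begin{equation}\label{formula}
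\langle f,g\rangle=-\sum_{n\ge-2}e_f(n)\,r_g(n+2).
\end{equation}
Suppose in addition that $f$ is unimodal of positive rank. Then $B_f=\max r_f-\rho_f$, and $e_f$ first rises and then falls to $0$. So if $\beta_f\ge0$, then $e_f(n)\ge0$ for $n\ge-1$. If $f(0)\ge\rho_f$, then
\begin{equation}\label{generated}
r_f(n)\ge\rho_f\ \text{ and }\ 0\le e_f(n)\le\beta_f\quad(n\ge0),\qquad B_f\le\beta_f .
\end{equation}
In this last case $\cE_f$ is generated by its global sections at a general point, by \ref{basic}(a) applied to $f-f(0)\delta_0$.

A type $c$ is \emph{normalized} if it is unimodal, is supported in degrees $\ge0$, and has $0\le\beta_c<\rho_c$. For the type $c$ we drop the subscripts from $\rho,\beta,e,B$.
\end{para}

\begin{lemma}\label{raise}
Let $c$ be normalized with $c(0)<\rho$. There is a normalized type $c^+$ of the same rank and degree such that

(i) $|c^+|\le|c|$ and $B\le B_{c^+}+1$;

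(ii) $e-e_{c^+}$ is the characteristic function of a nonempty interval of integers $\ge0$;

(iii) $\mu_{\min}(\cE_c)\ge\mu_{\min}(\cE_{c^+})$.

\noindent Consequently $\mu_{\min}(\cE_c)\ge0$ for every normalized $c$.
\end{lemma}

\begin{proof}
Since $\beta\ge0$ and $c(0)<\rho$, we have $B\ge1$. So there are $\rho+B-c(0)\ge B+1\ge2$ generators of positive degree. Let $i\le j$ be the degrees of the first two, and put
\[
c^+=c+\delta_{i-1}-\delta_i-\delta_j+\delta_{j+1}.
\]
All relation degrees are at least $j+1$, so $c^+$ is unimodal. The new generator of degree $j+1$ may cancel one relation. This gives (i), and (ii) holds for the interval $[i-1,j-1]$.

In $P_0$ replace $\cO(-i)\oplus\cO(-j)$ by $\cO(1-i)\oplus\cO(-j-1)$. The result is
\[
P_0^+=\cO^{c(0)}\oplus\cO(1-i)\oplus P,
\]
where $\rk P\ge B$, and the generators of $P$ have degrees $\ge j$ not exceeding any relation degree. A general $\phi^+:P_1\to P_0^+$ has a torsion-free cokernel $\cE^+$ of type $c^+$ with $\mu_{\min}(\cE^+)\ge\mu_{\min}(\cE_{c^+})$. Its component $P_1\to P$ is injective at a general point. Choose a set $Z$ of $j-i+1$ collinear points at which it is injective.

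Map $P_0^+$ to $\cO_Z(1-i)$ by zero on the first summand and by restriction on the second. By the choice of $Z$, we can define the map on $P$ so that it factors through $\cE^+$. Now $(S/I_Z)_n=H^0(\cO_Z(n))$ for $n\ge j-i$, so the image of $\Gamma\cE^+$ is exactly $(S/I_Z)(1-i)$. The first difference of its Hilbert function is the characteristic function of $[i-1,j-1]$. So the kernel of $\cE^+\to\cO_Z(1-i)$ has type $c$. It has the same slopes as $\cE^+$, and (iii) follows from \ref{basic}(b).

The operation decreases the nonnegative integer $\sum_{n\ge0}e(n)$. After finitely many steps we reach a type with $c(0)\ge\rho$. Its sheaf is generically generated by sections, so has $\mu_{\min}\ge0$.
\end{proof}

The next lemma says that if this operation destroys semistability, then $c$ has few relations.

\begin{lemma}\label{bounds}
In Lemma \ref{raise}, suppose that $f\into c^+$ and $g=c^+-f$ have positive rank, that $\mu(f)>\mu(g)$, and that $\Hom(\cE_f,\cE_g)=0$. Then
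\begin{equation}\label{near}
c(0)>0,\qquad B\le\max(\beta+1,\ \rho-\beta),\qquad B+\frac{e(n)}{n+1}\le\rho\quad(n\ge2).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{ext} we have $\Ext^1_S(\Gamma\cE_f,\Gamma\cE_g)=0$, so $\langle f,g\rangle=0$. Since $\mu(f)>\mu(c)\ge0$, the type $f$ has a relation. If $D$ is its largest relation degree, then $e_f(D-2)>0$.

We claim that $g(0)\ge\rho_g$. Otherwise $g'=g-g(0)\delta_0$ has positive rank. The module $\Gamma\cE_{g'}$ is a quotient of $\Gamma\cE_g$, so $\langle f,g'\rangle\ge0$ by (\ref{euler}). On the other hand $r_{g'}(0)=0$, and $r_{g'}(D)>0$ because $D$ exceeds all generator degrees. So (\ref{formula}) gives $\langle f,g'\rangle<0$, a contradiction.

Thus (\ref{generated}) holds for $g$, and $g(0)\le\rho_g+\beta_g$. The equation $\langle f,g\rangle=0$ reads
\[
\sum_{n\ge-1}e_f(n)r_g(n+2)=(\rho_f-\beta_f)g(0).
\]
Putting $u=\sum_{n\ge-1}e_f(n)$, we obtain
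\[
0<\beta_f\le u\le(1+\mu(g))(1-\mu(f))\rho_f<(1-\mu(f)^2)\rho_f .
\]
Hence $u\le\rho_f-1$ and $\mu(g)<\mu(f)<2/3$. In particular $4\beta_g\le3\rho_g-1$.

Let $r_f$ take its maximum at $n_0+1\ge0$. Then $B_f=e_f(n_0)-e_f(n_0+1)\le e_f(n_0)$. For $n\ge2$ it follows that $B_f+e_f(n)/(n+1)\le u$. This is clear if $n\ne n_0$. If $n=n_0$, then $e_f$ is concave on $[-1,n]$, so $e_f(n)/(n+1)\le e_f(0)$. Lemma \ref{raise} and (\ref{generated}) now give
\[
B+\frac{e(n)}{n+1}\le u+\frac43\beta_g+\frac43\le\rho .
\]

If $B_f\le\beta_f$, then $B\le\beta_f+\beta_g+1=\beta+1$. Otherwise $n_0\ge0$, so $2\beta_f<B_f+\beta_f\le u\le\rho_f-1$. Then $\mu(g)<\mu(f)<1/2$, and
\[
B\le(\rho_f-1-\beta_f)+(\rho_g-\beta_g)+1=\rho-\beta .
\]
Finally $e(0)\le u-\beta_f+\beta_g+1<\rho+\beta$, which says that $c(0)>0$.
\end{proof}

\begin{lemma}\label{few}
Let $c$ be normalized and slope-stable of size $\ell+1\ge2$. If $c(0)\ge\rho$, or if (\ref{near}) holds, then $\cE_c$ is $\mu$-semistable.
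\end{lemma}

\begin{proof}
In both cases $c(0)>0$ and $B\le\max(\beta+1,\rho-\beta)\le\rho$. Suppose the conclusion fails. Let $\lambda=\beta/\rho$, and let $\cG$ be a $\mu$-stable torsion-free quotient of slope $\nu=\mu_{\min}(\cE_c)$. By Lemma \ref{raise} we have $0\le\nu<\lambda<1$. The kernel has slopes $\ge\nu$, so (\ref{LP}) holds. The type $g$ of $\cG$ is supported in degrees $\ge0$, because $\nu<1$. It need not be unimodal. Put $t=\rho/\rho_g>1$.

\emph{Step 1: bounds for $g$.} For $n\ge0$ let $\rho_n$ be the rank of the subsheaf $\cG_{\le n}$ generated by $H^0(\cG(n))$. The portion of the minimal resolution of $\cG$ in degrees $\le n$ has a cokernel of rank $r_g(n)$ which surjects onto $\cG_{\le n}$. So $r_g(n)\ge\rho_n$. Restricting the globally generated sheaf $\cG_{\le n}(n)$ to a general line gives
\[
h_g(n)\le(n+1)\rho_n+\deg\cG_{\le n}\le(n+1+\nu)\rho_n .
\]
In particular $e_g(n)\ge0$ for $n\ge-1$. Moreover
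\begin{equation}\label{rB}
t\,r_g(n)\ge B\qquad(n\ge2).
\end{equation}
Indeed, if $c(0)\ge\rho$, then $\rho_n=\rho_g$. In the other case (\ref{LP}) and (\ref{near}) give
\[
t\rho_n\ge\frac{h_c(n)}{n+1+\lambda}=\rho-\frac{e(n)}{n+1+\lambda}\ge B .
\]
Also (\ref{LP}) for $n=0$ gives $h_g(0)>\kappa(0)=q(0)$, so $h_g(1)\ge h_g(0)>0$.

\emph{Step 2: the module $N=\Gamma\cG$ is rigid.} Put $\epsilon(n)=e(n)-t\,e_g(n)$. Then $\epsilon(-2)=\epsilon(-1)=\rho(\lambda-\nu)$. For $n\ge0$, inequality (\ref{LP}) says that
\[
t\bigl(e_g(n)+\kappa(n)\bigr)\le\frac{n+1+\nu}{n+1+\lambda}\,e(n),
\]
so $\epsilon(n)\ge t\kappa(n)$. By (\ref{formula}),
\begin{equation}\label{cg}
\langle c,g\rangle=t\langle g,g\rangle-\rho(\lambda-\nu)h_g(1)-\sum_{n\ge0}\epsilon(n)r_g(n+2).
\end{equation}
Comparing this with Lemma \ref{count}, we find
\begin{equation}\label{key}
\rho(\lambda-\nu)h_g(1)+\sum_{n\ge0}\kappa(n)\bigl(t\,r_g(n+2)-B\bigr)\le(t-1)\langle g,g\rangle .
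\end{equation}
The left side is positive by (\ref{rB}). As $\cG$ is simple, (\ref{euler}) forces $\langle g,g\rangle=1$ and $\Ext^1_S(N,N)=0$.

\emph{Step 3: $r_g(n)\ge\rho_g$ for all $n\ge0$.} Suppose not, and let $r_g$ take its minimum over $n\ge0$ at $j$. Let $g'$ be the restriction of $g$ to degrees $>j$. Then $r_{g'}\ge0$ and $\rk g'>0$. By rigidity, the orbit of the matrix presenting $N$ is open in its space of matrices. A general matrix whose function $r$ is nonnegative is injective (\cite{Ch}; see \cite[\S2]{W}). So the quotient $N'$ of $N$ by its generators of degrees $\le j$ has Hilbert function $H_{g'}$. By right exactness $\Ext^1_S(N,N')=0$, whence $\langle g,g'\rangle\ge1$. But $r_{g'}(0)=0$, so (\ref{formula}) gives $\langle g,g'\rangle\le0$, a contradiction.

\emph{Step 4: all sections of $\cG$ lift.} If $\rho_g=1$, then $\nu=0$ and $\cG$ has a section, so $\cG=\cO$. Then $q(0)<h_g(0)=1$, and hence $q=0$.

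Let $\rho_g\ge2$. Since $\cG$ is $\mu$-stable and has a section, $0<\nu<1$. So $t\le\rho\nu$ and $t\le\rho(1-\nu)$. By Step 3 we have $h_g(1)\ge2$. If some $\kappa(n)$ were nonzero, (\ref{key}) and Step 3 would give
\[
\rho(\lambda-\nu)+\rho-B<t-1 .
\]
If $B\le\rho-\beta$, the left side exceeds $\rho\nu$. If $B\le\beta+1$, it is at least $\rho(1-\nu)-1$. Both are impossible, so $\kappa=0$.

\emph{Step 5: the contradiction.} Lemma \ref{count} now gives $\langle c,g\rangle\ge1$. Substituting $r_c(n)=t\,r_g(n)+\epsilon(n-1)-\epsilon(n)$ into (\ref{formula}) and summing by parts yields
\[
\langle g,c\rangle=t\langle g,g\rangle+\rho(\lambda-\nu)\rho_g(1-\nu)+\sum_{n\ge0}\epsilon(n)\bigl(r_g(n-1)-\rho_g\bigr).
\]
Subtracting (\ref{cg}) and using Step 3, we get
\[
\langle g,c\rangle-\langle c,g\rangle\ge\sum_{n\ge0}\epsilon(n)\bigl(r_g(n+2)+r_g(n-1)-\rho_g\bigr)\ge0 .
\]
So $\langle g,c\rangle\ge1$, and there is a nonzero map $\cG\to\cE_c$. The composite $\cE_c\to\cG\to\cE_c$ contradicts Lemma \ref{share}(i).
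\end{proof}

\begin{lemma}\label{slope}
The statement $(\mathrm S_\ell)$ holds for all $\ell$.
\end{lemma}

\begin{proof}
It is clear for $\ell\le1$. Assume $(\mathrm S_\ell)$, and let $c$ be slope-semistable of size $\ell+1\ge2$. If $c$ is not slope-stable, the types in (\ref{split}) have positive rank by Lemma \ref{affine}. Then $\cE_c$ is an extension of $\mu$-semistable sheaves of the same slope.

If $c$ is slope-stable, its generator degrees exceed $-\mu(c)$. So after a twist it is normalized. We use induction on $\sum_{n\ge0}e(n)$. If $c(0)\ge\rho$, apply Lemma \ref{few}. Otherwise form the type $c^+$ of Lemma \ref{raise}.

If $c^+$ is slope-semistable, then $\cE_{c^+}$ is $\mu$-semistable, by the first paragraph or by one of the two induction hypotheses. Then so is $\cE_c$, by Lemma \ref{raise}(iii).

If $c^+$ is not slope-semistable, apply Lemma \ref{numfilt} to it. The resulting types are slope-semistable of size $\le\ell$, and their slopes are not all equal. Their sheaves are $\mu$-semistable by $(\mathrm S_\ell)$. Let $g$ be the sum of those of least slope, and let $f$ be the sum of the others. Then $f\into c^+$ and $\Hom(\cE_f,\cE_g)=0$. Lemma \ref{bounds} gives (\ref{near}), and Lemma \ref{few} finishes the proof.
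\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the filtration of Lemma \ref{numfilt}. Each $\cE_{c_i}$ is $\mu$-semistable by Lemma \ref{slope}. We show that it is semistable. If $c_i$ is not mixed, the sheaf is a sum of copies of one line bundle. Otherwise take $m$ between the generator degrees and the relation degrees. Let $w$ be the quadratic weight with $w(c_i)=0$ and with $z>0$ small. A class $\cF$ of the same slope as $c_i$ has
\[
w(\cF)=2z\rk(\cF)\,(p_{c_i}-p_\cF).
\]
The finitely many $c'\into c_i$ of smaller slope have $w(c')>0$ for small $z$. So $c_i$ is $w$-semistable. A saturated subsheaf $\cF\subset\cE_{c_i}$ of the same slope is a subobject in $\cA$, so Lemma \ref{quadratic} gives $p_\cF\le p_{c_i}$. Thus $\cE_{c_i}$ is semistable, and our filtration is the Harder-Narasimhan filtration.

For $i<j$ we have $\Hom(\cE_{c_i},\cE_{c_j})=0$, so $\langle c_i,c_j\rangle\le0$. Lemma \ref{ext} applied to $c_i\into c_i+\dots+c_s$ gives $\sum_{j>i}\langle c_i,c_j\rangle=0$. So the $c_i$ form an orthogonal decomposition.

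Conversely, let $c=c_1'+\dots+c'_v$ be an orthogonal decomposition with every $\cE_{c'_i}$ semistable. We show by induction on $v$ that these are the types of the Harder-Narasimhan factors of $\cE_c$. This is clear for $v=1$. For $v\ge2$, the factors of $\cE_{c-c_1'}$ have types $c'_2,\dots,c'_v$, so $\Hom(\cE_{c'_1},\cE_{c-c'_1})=0$. Since $\langle c'_1,c-c'_1\rangle=0$, formula (\ref{euler}) and Lemma \ref{ext} give $c'_1\into c$. The claim follows from \ref{basic}(c).

By induction on the rank, $c$ is therefore admissible if and only if $\cE_c$ is semistable. This proves (i), and proves (ii) for a generic matrix, hence for a general one. Part (iii) follows from \ref{basic}(b). For (iv), the sheaf $\cE_{c_i}^{\oplus k}$ is semistable, so $kc_i$ is admissible by (iii), and the $kc_i$ form an orthogonal decomposition of $kc$.
\end{proof}

\end{document}
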